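\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Idir}{\mathsf{I}_{\mathrm{Dir}}}
\newcommand{\Hdir}{\mathsf{H}_{\mathrm{Dir}}}
\newcommand{\Greg}{G_{\mathrm{reg}}}
\newcommand{\Gell}{G_{\mathrm{ell}}}
\newcommand{\Dir}[2]{\langle #1,#2\rangle_{\mathrm{Dir}}}
\newcommand{\Ell}[2]{\langle #1,#2\rangle_{\mathrm{ell}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Wave equation, index functions and elliptic pairing for
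Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected real reductive group having the same rank as its
maximal compact subgroup $K$. To a finite length Harish-Chandra module $X$
with infinitesimal character, Renard attached a very cuspidal index function
$f_X$. He proved that the elliptic orbital integrals of $f_X$ are given by the
character of $X$, and that the Dirac pairing equals the elliptic pairing.

We give a short proof of this theorem. We obtain $f_X$ by smoothing an
explicit measure on $K$ with the wave equation on $G/K$. One commutator
identity shows that the smoothing changes neither the traces in
representations nor the integrals against smooth class functions, and the
orbital integrals can then be read off. No Paley-Wiener theorem for $G$,
inversion formula, theory of discrete series or heat kernel estimate is used.
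\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Renard \cite{Ren}. We begin with its origin. For a $p$-adic reductive group
with compact center, Schneider and Stuhler \cite{ScSt} attach a test function
to each representation of finite length. The traces of this function compute
the Euler-Poincar\'e pairing, and its elliptic orbital integrals give back the
character. The Euler-Poincar\'e pairing is therefore the elliptic pairing of
characters.

Now let $G$ be a connected real reductive group, possibly a finite cover of a
linear one, with a maximal compact subgroup $K$ of the same rank. Let $X$ and
$Y$ be Harish-Chandra modules of finite length with infinitesimal character.
We write $\Theta_X$ for the distribution character of $X$ and $\theta_X$ for
the function representing it on the regular set $\Greg$. The Dirac index
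$\Idir(X)$ is a virtual representation of the spin cover $\Kt$ of $K$. The
Dirac pairing and the elliptic pairing are
\[
\Dir{X}{Y}=[\Idir(X),\Idir(Y)]_{\Kt},\qquad
\Ell{X}{Y}=\int_{C^{\mathrm{ell}}}\theta_X(c^{-1})\,\theta_Y(c)\;dc,
\]
where $[\,,]_{\Kt}$ is the inner product of characters and $C^{\mathrm{ell}}$
is the set of conjugacy classes in the regular elliptic set $\Gell$. By an
\emph{index function} for $X$ we mean a very cuspidal function
$f_X\in C_c^\infty(G)$ such that $\Theta_Y(f_X)=\Dir{X}{Y}$ for all $Y$.
Renard constructs bi-$K$-finite index functions and proves that their orbital
integrals are
\begin{equation}\label{main1}
\Phi(f_X,x)=\begin{cases}\theta_X(x^{-1})&\text{if }x\in\Gell,\\
0&\text{if }x\in\Greg\setminus\Gell,\end{cases}
\end{equation}
and that
\begin{equation}\label{main2}
\Dir{X}{Y}=\Theta_X(f_Y)=\Theta_Y(f_X)=\Ell{X}{Y}.
\end{equation}
These are Theorems 4.1 and 5.1 of the 2014 version of \cite{Ren}. His
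conjecture that these numbers also equal the Euler-Poincar\'e pairing was
settled later in \cite{HMS} and \cite{BPT}, and we do not return to it.

The proof in \cite{Ren} draws on several deep results. The functions $f_X$ are
combinations of functions of Labesse \cite{Lab}, which come from Arthur's
Paley-Wiener theorem \cite{Ar}. Bouaziz's characterization of orbital
integrals and his inversion formula \cite{Bo1,Bo2} reduce \eqref{main1} to
supertempered combinations of limits of discrete series. The Dirac indices of
these are then found with the theorem of Huang and Pand\v zi\'c \cite{HP}.

We use none of these results. Our starting point is that the measure
\[
\theta_X(k^{-1})\,\det(1-\mathrm{Ad}(k)|_{\frp})\;dk,
\]
carried by $K$, already has the traces and the integrals against class
functions that one wants for $f_X$. It only fails to be smooth on $G$. After
the preliminaries of Sections \ref{Sindex} and \ref{Spair}, we smooth it in
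Section \ref{Swave} with the wave group $e^{itD}$ of the Dirac operator on
$G/K$. This group lies in a convolution algebra of compactly supported
distributions. Harish-Chandra modules and smooth class functions both give
traces on that algebra, and the resulting supertraces of $e^{itD}$ do not
depend on $t$. Putting $t=0$ gives the traces of $f_X$ and, in Section
\ref{Sorb}, its orbital integrals. Besides the wave equation, we need only
Parthasarathy's formula and the classical facts listed in Section
\ref{Sfacts}. No representation of $G$ has to be constructed. Section
\ref{Schoice} transfers \eqref{main1} to every other index function, and so to
those built from \cite{Lab}; this takes an Euler characteristic computation
with Zuckerman functors.

\medskip

Several ingredients are borrowed. The invariance of the supertrace is the
argument of McKean and Singer \cite{MS}, and the use of the wave equation to
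get compactly supported kernels goes back to \cite{CGT}. The idea of attaching
very cuspidal functions to the Dirac operator is Labesse's. The content of
Section \ref{Spair} is known: the character formula comes from \cite{HC} and
\cite{AS}, and Huang \cite{Hu} also obtained the equality of the two pairings.
We include the short proofs.

The orbital integrals themselves have also been met elsewhere. Those of
Labesse's functions are given by Deitmar \cite[\S1]{De}. Those of the heat
supertrace, which does not have compact support, are computed by Hochs and Wang
\cite{HW} from a fixed point theorem, and by Bismut and Shen \cite[\S10]{BS}
from their explicit formula for orbital integrals. The step we have not seen
before is the use of a smooth class function in place of a single orbital
integral. It gives a trace that is defined on the identity operator, so that
no small time limit has to be computed.

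\section{The Dirac index of $(\frg,K)$-modules}\label{Sindex}

\subsection{Notation and classical facts}\label{Sfacts}
Throughout, $X$ and $Y$ denote Harish-Chandra modules of finite length with
infinitesimal character. Let $\frg_0=\frk_0\oplus\frp_0$ be the Cartan
decomposition; we drop the subscript for complexifications. Fix an invariant
form $B$ on $\frg_0$, positive definite on $\frp_0$ and negative definite on
$\frk_0$, and let $\Omega$ and $\Omega_\frk$ be the Casimir elements of $\frg$
and $\frk$. Fix a Haar measure on $G$, and give compact groups mass $1$.

A maximal torus $T$ of $K$ is a Cartan subgroup of $G$. Choose positive roots
$R^+=R_c^+\sqcup R_n^+$, compact and noncompact, with half-sums
$\rho=\rho_c+\rho_n$. Let $S=S^+\oplus S^-$ be the spinor module of $\frp$, a
unitary representation of $\Kt$. For $Z\in\frp_0$, the Clifford multiplication
$c(Z)$ is odd and skew-adjoint, and $c(Z)^2=-B(Z,Z)$. The character $s$ of
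$S^+-S^-$ is given above $T$ by
\begin{equation}\label{spin}
s=\pm\, e^{\rho_n}\prod_{\alpha\in R_n^+}(1-e^{-\alpha}).
\end{equation}
Thus $|s(k)|^2=\det(1-\mathrm{Ad}(k)|_\frp)$. This function does not vanish on
$K'=K\cap\Greg=K\cap\Gell$, an open subset of full measure in $K$.

We use three textbook facts; see \cite{Kn} or \cite{Wal}.

\smallskip
(A) \emph{Characters.} The module $X$ consists of the $K$-finite vectors of a
Hilbert space representation $\pi$ of $G$ which is unitary on $K$. Its
$K$-multiplicities satisfy $m_\delta\leq C\dim\delta$. The function $\theta_X$
is invariant, locally integrable on $G$ and smooth on $\Greg$.

\smallskip
(B) \emph{Weyl integration.} For $f\in C_c(G)$ and $x\in\Gell$, the orbital
integral $\Phi(f,x)=\int_Gf(gxg^{-1})\,dg$ is continuous in $x$. Let $\varphi$
be a class function on $G$ with $\varphi f$ integrable. If either $\varphi$ or
$\Phi(f,\cdot)$ vanishes on $\Greg\setminus\Gell$, then
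\begin{equation}\label{weyl}
\int_G\varphi(x)f(x)\;dx=\int_{K'}\varphi(k)\,\Phi(f,k)\,|s(k)|^2\;dk .
\end{equation}
Indeed, the Weyl integration formulas for $G$ and for $K$ turn the two sides
into the same integral over $T$. In particular, the measure $dc$ on
$C^{\mathrm{ell}}$ is the image of $|s(k)|^2dk$.

The conjugation map $G/T\times(T\cap K')\to\Gell$ is a Galois covering with
group $W(K,T)$, and the conjugates of a compact subset of $T\cap K'$ form a
closed subset of $G$. Hence a $K$-class function in $C_c^\infty(K')$ extends
to a smooth class function on $G$ that vanishes outside $\Gell$.

\smallskip
(C) \emph{Descent.} A function $f\in C_c^\infty(G)$ is \emph{very cuspidal} if
its constant term
\[
f^P(m)=\delta_P(m)^{1/2}\int_K\int_Nf(kmnk^{-1})\;dn\,dk\qquad(m\in M)
\]
vanishes for every proper parabolic subgroup $P=MN$. In that case
$\Phi(f,x)=0$ for $x\in\Greg\setminus\Gell$, because $x$ is conjugate into
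such an $M$, and $\Phi(f,x)$ is a multiple of an orbital integral of $f^P$.

\subsection{Dirac index}
The letter $\gamma$ denotes a genuine irreducible representation of $\Kt$,
with space $F_\gamma$, character $\chi_\gamma$ and highest weight
$\mu_\gamma$. Let $(Z_j)$ be an orthonormal basis of $\frp_0$. The Dirac
operator $D=\sum_jZ_j\otimes c(Z_j)$ acts on the tensor product of any
$(\frg,K)$-module with $S$. It is odd and commutes with $\Kt$.
Parthasarathy's formula \cite{Par} says that on the $\gamma$-isotypic
component
\begin{equation}\label{par}
D^2=-\Omega+\kappa_\gamma,\qquad
\kappa_\gamma=\|\mu_\gamma+\rho_c\|^2-\|\rho\|^2 .
\end{equation}
The Dirac cohomology of $X$ is
$\Hdir(X)=\ker D/(\ker D\cap\mathrm{Im}\,D)$, computed on $X\otimes S$. The
Dirac index $\Idir(X)$ is its even part minus its odd part.

\begin{lemma}\label{index}
The space $\Hdir(X)$ is finite dimensional, and
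\[
[\gamma,\Idir(X)]_{\Kt}=\dim\Hom_{\Kt}(F_\gamma,X\otimes S^+)
-\dim\Hom_{\Kt}(F_\gamma,X\otimes S^-).
\]
\end{lemma}

\begin{proof}
On the finite dimensional space $\Hom_{\Kt}(F_\gamma,X\otimes S)$, the operator
$D^2$ is a scalar, which is zero for only finitely many $\gamma$. If the
scalar is nonzero, $D$ is an odd automorphism and both sides vanish. If it is
zero, $D$ is a differential and the Euler-Poincar\'e principle applies.
\end{proof}

\section{Dirac pairing and elliptic pairing}\label{Spair}

Let $\chi_X$ be the character of the virtual representation $\Idir(X)$.

\begin{prop}\label{char}
On the inverse image of $K'$ in $\Kt$, we have $s\,\theta_X=\chi_X$.
\end{prop}

\begin{proof}
By (A), the operator $\pi(1+\Omega_\frk)^{-n}$ is of trace class for large
$n$. So for $\psi\in C^\infty(K)$, the operator
$\pi(\psi)=\pi((1+\Omega_\frk)^n\psi)\,\pi(1+\Omega_\frk)^{-n}$ is of trace
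class, with trace $\sum_\delta m_\delta\int_K\psi\chi_\delta$. Suppose that
$\psi$ is supported in $K'$, and let $(u_j)$ be an approximate identity in
$C_c^\infty(G)$. The $\pi(u_j)$ are uniformly bounded and tend strongly to
$1$, so
\[
\tr\pi(\psi)=\lim_j\Theta_X(u_j*\psi)
=\lim_j\int_G\int_Ku_j(g)\psi(k)\theta_X(gk)\;dk\,dg=\int_K\psi\,\theta_X\;dk .
\]
Thus $\sum_\delta m_\delta\chi_\delta$ is a distribution on $K$ equal to
$\theta_X$ on $K'$. By Lemma \ref{index}, its product with $s$ has the same
Fourier coefficients on $\Kt$ as $\chi_X$.
\end{proof}

It follows that $\theta_X(k^{-1})=\overline{\theta_X(k)}$ on $K'$. The
description of $dc$ in (B) now gives
\begin{equation}\label{pairings}
\Ell{X}{Y}=\int_{K'}\overline{\theta_X}\,\theta_Y\,|s|^2\;dk
=\int_{\Kt}\overline{\chi_X}\,\chi_Y\;dk=\Dir{X}{Y}.
\end{equation}

\section{Wave equation and index functions}\label{Swave}

\subsection{The function $f_\gamma$}
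Fix $\gamma$. Then $V=S\otimes F_\gamma^*$ is a unitary representation
$\sigma$ of $K$. Let $\epsilon$ be the operator equal to $\pm1$ on
$S^\pm\otimes F_\gamma^*$, so that
$\tr(\epsilon\sigma(k))=(s\overline{\chi_\gamma})(k)$. Consider the Fr\'echet
space
\[
\caE=\{u\in C^\infty(G,V)\mid u(xk)=\sigma(k)^{-1}u(x)\text{ for }k\in K\}
\]
of smooth sections of $G\times_KV$. We let $\frg$ act on functions by right
derivatives. Then $D$ acts on $\caE$, anticommutes with $\epsilon$ and
satisfies \eqref{par}. It is a formally self-adjoint operator of Dirac type on
the complete Riemannian manifold $G/K$. We use two standard properties of such
operators \cite{Ch,CGT}.

\smallskip
(W1) For each $u\in\caE$, the equation $\partial_tv=iDv$ has a unique smooth
solution $v(t)=U_tu$, $t\in\bbR$, with $v(0)=u$. It depends continuously on
$u$ in the $C^\infty$ topologies. (No growth condition is needed, since the
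propagation speed is finite.)

\smallskip
(W2) For $\eta\in C_c^\infty(\bbR)$, the operator $H=\int\eta(t)\,U_t\,dt$ has
a smooth Schwartz kernel. (On $L^2$ sections, $H$ is a rapidly decreasing
function of the elliptic operator $D$.)

\smallskip
Let $\caA$ be the algebra of continuous endomorphisms of $\caE$ that commute
with left translations, with the topology of pointwise convergence. It
contains $\epsilon$ and $D$. By uniqueness in (W1), $U_t$ belongs to $\caA$ and
commutes with $D$; hence $H\in\caA$ too. The dual of $C^\infty(G)$ is the space
of compactly supported distributions. So each $A\in\caA$ is given by a unique
compactly supported $\mathrm{End}(V)$-valued distribution $a$, its
\emph{kernel}, with
\begin{equation}\label{kernel}
(Au)(x)=\int_Ga(g)\,u(xg)\;dg,\qquad a(kgk')=\sigma(k)\,a(g)\,\sigma(k').
\end{equation}
Composition of operators corresponds to convolution of kernels. The kernel of
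the identity is the measure $\sigma(k)\,dk$ on $K$.

Fix an even $\eta\in C_c^\infty(\bbR)$ of integral $1$. Let $h$ be the kernel
of $H$, and set
\[
f_\gamma(g)=\tr\big(\epsilon\,h(g)\big).
\]
By (W2) and \eqref{kernel}, this function is smooth, compactly supported,
bi-$K$-finite and invariant under conjugation by $K$.

\subsection{Traces}

\begin{lemma}\label{key}
Let $\tau$ be a continuous linear form on $\caA$ such that
$\tau(AA')=\tau(A'A)$. Then $\tau(\epsilon H)=\tau(\epsilon)$.
\end{lemma}

\begin{proof}
The derivative of $t\mapsto\tau(\epsilon U_t)$ is $i\tau(\epsilon DU_t)$, and
\[
\tau(\epsilon DU_t)=-\tau(D\epsilon U_t)=-\tau(\epsilon U_tD)
=-\tau(\epsilon DU_t).
\]
So $\tau(\epsilon U_t)=\tau(\epsilon)$ for all $t$. Now integrate against
$\eta$.
\end{proof}

We apply the lemma to two traces. Both are continuous, since they pair the
kernel with a fixed smooth function.

First, let $\varphi$ be a smooth class function on $G$, and put
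$\tau(A)=\int_G\varphi(g)\tr a(g)\,dg$. The expression
\[
\tau(AA')=\int_G\int_G\varphi(gg')\,\tr\big(a(g)a'(g')\big)\;dg\,dg'
\]
is symmetric in $A$ and $A'$. The lemma gives
\begin{equation}\label{geom}
\int_G\varphi(x)f_\gamma(x)\;dx
=\int_K\varphi(k)\,(s\overline{\chi_\gamma})(k)\;dk .
\end{equation}

Second, let $(\pi,\mathcal H)$ realize $Y$ as in (A). The space
$(\mathcal H\otimes V)^K=\Hom_{\Kt}(F_\gamma,Y\otimes S)$ is finite
dimensional and consists of smooth vectors. By \eqref{kernel}, it is an
$\caA$-module on which $A$ acts by $\int_G\pi(g)\otimes a(g)\,dg$. Let $\tau$
be the character of this module. Lemma \ref{index} says that
$\tau(\epsilon)=[\gamma,\Idir(Y)]_{\Kt}$. For $A=\epsilon H$, the same integral
defines a trace class operator on all of $\mathcal H\otimes V$. Its trace is
$\Theta_Y(f_\gamma)$ and its image lies in $(\mathcal H\otimes V)^K$, so
$\tau(\epsilon H)=\Theta_Y(f_\gamma)$. The lemma gives
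\begin{equation}\label{spec}
\Theta_Y(f_\gamma)=[\gamma,\Idir(Y)]_{\Kt}.
\end{equation}

\subsection{Constant terms}
The usual reason for cuspidality is that $S^+$ and $S^-$ become isomorphic on a
proper Levi subgroup (see for instance \cite[\S1]{De}). We check that such an
isomorphism is compatible with $H$.

\begin{lemma}
The function $f_\gamma$ is very cuspidal.
\end{lemma}

\begin{proof}
Let $P=MN$ be a proper parabolic subgroup, with $M$ stable under the Cartan
involution. Then $M$ centralizes a unit vector $Z\in\frp_0$. Let
$\caE^N\subset\caE$ be the subspace of left $N$-invariant functions; it is
stable under $\caA$. Since $G=NMK$ and $P\cap K=M\cap K$, restriction
identifies $\caE^N$ with the space of smooth $u:M\to V$ such that
$u(mk)=\sigma(k)^{-1}u(m)$ for $k\in M\cap K$. As $c(Z)$ commutes with
$\sigma(M\cap K)$, it acts pointwise on this space.

We have $\Omega\in U(\mathfrak m)+\mathfrak n\,U(\frg)$, and the second summand
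sends left $N$-invariant functions to functions vanishing on $M$. By
\eqref{par}, $D^2$ therefore acts on $\caE^N$ as a scalar differential
operator on $M$, and so commutes with $c(Z)$. Next,
$\frac12(U_t+U_{-t})u$ solves
\[
(\partial_t^2+D^2)v=0,\qquad v(0)=u,\qquad \partial_tv(0)=0 .
\]
It is the only solution, by (W1) and the factorization
$\partial_t^2+D^2=(\partial_t-iD)(\partial_t+iD)$. Hence $c(Z)$ commutes on
$\caE^N$ with $U_t+U_{-t}$. As $\eta$ is even, it commutes with $H$.

Put $h^N(m)=\int_Nh(nm)\,dn$ and $b(m)=[c(Z),h^N(m)]$. For $u\in\caE^N$ we have
$(Hu)(1)=\int_Mh^N(m)u(m)\,\delta_P(m)^{-1}dm$, and therefore
\[
\int_Mb(m)\,u(m)\,\delta_P(m)^{-1}\;dm=0 .
\]
Since $b(mk)=b(m)\sigma(k)$ for $k\in M\cap K$, we may take $u(m)=b(m)^*w$
with any $w\in V$, and we get $b=0$. Conjugation by $c(Z)$ thus changes the
sign of $\epsilon h^N(m)$. So
$\int_Nf_\gamma(nm)\,dn=\tr(\epsilon h^N(m))=0$. As $f_\gamma$ is invariant
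under conjugation by $K$, this means that $f_\gamma^P=0$.
\end{proof}

Following \cite{Ren}, form the finite sum
\[
f_X=\sum_\gamma\,[\gamma,\Idir(X)]_{\Kt}\;f_\gamma .
\]
The last lemma and \eqref{spec} give the existence theorem.

\begin{thm}\label{exist}
The function $f_X$ is smooth, compactly supported, bi-$K$-finite and very
cuspidal, and $\Theta_Y(f_X)=\Dir{X}{Y}$ for every $Y$.
\end{thm}

\section{Orbital integrals of $f_X$ and the character of $X$}\label{Sorb}

Take a $K$-class function $\varphi\in C_c^\infty(K')$, and extend it to $G$ as
in (B). Comparing \eqref{weyl} with \eqref{geom}, we get
\[
\int_{K'}\varphi(k)\,\Phi(f_X,k)\,|s(k)|^2\;dk
=\int_G\varphi(x)f_X(x)\;dx
=\int_{K'}\varphi(k)\,(s\overline{\chi_X})(k)\;dk .
\]
Both $\Phi(f_X,\cdot)\,|s|^2$ and $s\overline{\chi_X}$ are continuous class
functions on $K'$, so they are equal. By Proposition \ref{char},
\[
\Phi(f_X,k)=\overline{(\chi_X/s)(k)}=\theta_X(k^{-1})\qquad(k\in K').
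\]
Every element of $\Gell$ is conjugate into $K'$, and the other regular orbital
integrals vanish by (C). This is \eqref{main1}. The Dirac pairing is symmetric,
so Theorem \ref{exist} and \eqref{pairings} give \eqref{main2}. This proves the
main theorem.

\begin{thm}\label{main}
Let $X$ and $Y$ be Harish-Chandra modules of finite length with infinitesimal
character. For $x\in\Greg$, we have $\Phi(f_X,x)=\theta_X(x^{-1})$ when $x$ is
elliptic and $\Phi(f_X,x)=0$ otherwise. Moreover,
\[
\Dir{X}{Y}=\Theta_X(f_Y)=\Theta_Y(f_X)
=\int_{C^{\mathrm{ell}}}\theta_X(c^{-1})\,\theta_Y(c)\;dc=\Ell{X}{Y}.
\]
\end{thm}

\section{About the choice of the index function}\label{Schoice}

Index functions are not unique, and \cite{Ren} uses Labesse's functions in
place of our $f_\gamma$. We show here that the choice does not matter. As in
\cite{Ren}, we test against elliptic characters. We need only know that there
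are enough of them, and this is the formal computation behind Blattner's
formula.

We use the following general properties of the derived Zuckerman functors
$\Gamma^i$, from $(\frg,T)$-modules to $(\frg,K)$-modules; see
\cite[Ch.~6]{Wal} or \cite{KV}. If $\caV$ has an infinitesimal character, then
$\Gamma^i\caV$ has the same one. For a finite dimensional $K$-module $E$, the
space $\Hom_K(E,\Gamma^i\caV)$ is the $i$-th cohomology of a complex
\begin{equation}\label{complex}
\Hom_T\big({\textstyle\bigwedge^\bullet}(\frk/\frt)\otimes E,\ \caV\big).
\end{equation}

\begin{lemma}\label{onto}
Each $\gamma$ is an integral combination of Dirac indices of finite length
modules with infinitesimal character.
\end{lemma}

\begin{proof}
The weight $\mu_\gamma-\rho_n$ occurs in the $K$-module $F_\gamma\otimes S$.
The Verma module $\caV$ with this highest weight is therefore a
$(\frg,T)$-module, and \eqref{complex} is finite dimensional. So the modules
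$Y_i=\Gamma^i\caV$ are admissible with infinitesimal character, hence of finite
length, and they vanish for $i>\dim\frk/\frt$.

Put $d=\prod_{\alpha\in R_c^+}(1-e^{-\alpha})$, so that
$\sum_i(-1)^i\bigwedge^i(\frk/\frt)$ has character $d\,\overline d$. Apply
Lemma \ref{index}, and the Euler-Poincar\'e principle for \eqref{complex} with
$E=F_{\gamma'}\otimes(S^\pm)^*$. We find that
$\sum_i(-1)^i[\gamma',\Idir(Y_i)]_{\Kt}$ is the coefficient of $e^0$ in the
formal character
\[
\overline{d\,\chi_{\gamma'}}\cdot d\,s\,\mathrm{ch}\,\caV
=\pm\,\overline{d\,\chi_{\gamma'}}\cdot e^{\mu_\gamma},
\]
where the sign is that of \eqref{spin}. By Weyl's character formula, this
coefficient is $\pm1$ if $\gamma'=\gamma$ and $0$ otherwise.
\end{proof}

Let $f$ be the difference of two index functions for $X$. It is very cuspidal,
and $\Theta_Y(f)=0$ for all $Y$. Let $E$ be an irreducible representation of
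$K$. By Lemma \ref{onto}, some integral combination $Y$ of modules has Dirac
index $E\otimes(S^+-S^-)$. By Proposition \ref{char}, $\theta_Y=\chi_E$ on
$K'$. Then (C) and \eqref{weyl} give
\[
0=\Theta_Y(f)=\int_{K'}\chi_E(k)\,\Phi(f,k)\,|s(k)|^2\;dk .
\]
The class function $\Phi(f,\cdot)\,|s|^2$ is integrable on $K$, by
\eqref{weyl} applied to $|f|$ and the indicator function of $\Gell$. It is
continuous on $K'$ and all its Fourier coefficients vanish, so
$\Phi(f,\cdot)=0$ on $K'$. Hence all index functions for $X$ have the same
regular orbital integrals. They have the same traces by definition, and we
arrive at the final form of the result.

\begin{thm}
Theorem \ref{main} holds for any index functions $f_X$ and $f_Y$ for $X$ and
$Y$, and in particular for those of \cite{Ren}.
\end{thm}

\begin{thebibliography}{99}

\bibitem{Ar} J.~Arthur.
A Paley-Wiener theorem for real reductive groups.
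{\em Acta Math.}, 150:1--89, 1983.

\bibitem{AS} M.~Atiyah and W.~Schmid.
A geometric construction of the discrete series for semisimple Lie groups.
{\em Invent. Math.}, 42:1--62, 1977.

\bibitem{BPT} D.~Barbasch, P.~Pand\v zi\'c, and P.~Trapa.
Dirac index and twisted characters. arXiv:1606.05425.

\bibitem{BS} J.-M. Bismut and S.~Shen.
Geometric orbital integrals and the center of the enveloping algebra.
arXiv:1910.11731.

\bibitem{Bo1} A.~Bouaziz.
Int\'egrales orbitales sur les groupes de Lie r\'eductifs.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27:573--609, 1994.

\bibitem{Bo2} A.~Bouaziz.
Formule d'inversion des int\'egrales orbitales sur les groupes de Lie
r\'eductifs. {\em J. Funct. Anal.}, 134:100--182, 1995.

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor.
Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds.
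{\em J. Differential Geom.}, 17:15--53, 1982.

\bibitem{Ch} P.~R. Chernoff.
Essential self-adjointness of powers of generators of hyperbolic equations.
{\em J. Funct. Anal.}, 12:401--414, 1973.

\bibitem{De} A.~Deitmar.
On the index of Dirac operators on arithmetic quotients. arXiv:dg-ga/9512001.

\bibitem{HC} Harish-Chandra.
The characters of semisimple Lie groups.
{\em Trans. Amer. Math. Soc.}, 83:98--163, 1956.

\bibitem{HW} P.~Hochs and H.~Wang.
Orbital integrals and $K$-theory classes. arXiv:1803.07208.

\bibitem{Hu} J.-S. Huang.
Dirac cohomology, elliptic representations and endoscopy.
In {\em Representations of reductive groups}, Progr. Math. 312,
Birkh\"auser, 2015. arXiv:1511.07618.

\bibitem{HMS} J.-S. Huang, D.~Mili\v ci\'c, and B.~Sun.
Kazhdan's orthogonality conjecture for real reductive groups.
arXiv:1509.01755.

\bibitem{HP} J.-S. Huang and P.~Pand\v zi\'c.
Dirac cohomology, unitary representations and a proof of a conjecture of Vogan.
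{\em J. Amer. Math. Soc.}, 15:185--202, 2002.

\bibitem{Kn} A.~W. Knapp.
{\em Representation theory of semisimple groups}.
Princeton University Press, 1986.

\bibitem{KV} A.~W. Knapp and D.~A. Vogan, Jr.
{\em Cohomological induction and unitary representations}.
Princeton University Press, 1995.

\bibitem{Lab} J.-P. Labesse.
Pseudo-coefficients tr\`es cuspidaux et $K$-th\'eorie.
{\em Math. Ann.}, 291:607--616, 1991.

\bibitem{MS} H.~P. McKean and I.~M. Singer.
Curvature and the eigenvalues of the Laplacian.
{\em J. Differential Geom.}, 1:43--69, 1967.

\bibitem{Par} R.~Parthasarathy.
Dirac operator and the discrete series.
{\em Ann. of Math. (2)}, 96:1--30, 1972.

\bibitem{Ren} D.~Renard.
Euler-Poincar\'e pairing, Dirac index and elliptic pairing for Harish-Chandra
modules. {\em J. \'Ec. polytech. Math.}, 3:209--229, 2016. arXiv:1409.4166.

\bibitem{ScSt} P.~Schneider and U.~Stuhler.
Representation theory and sheaves on the Bruhat-Tits building.
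{\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 85:97--191, 1997.

\bibitem{Wal} N.~R. Wallach.
{\em Real reductive groups. I}. Academic Press, 1988.

\end{thebibliography}

\end{document}
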